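# Curved Koszul resolutions by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsh and Millès proved that a Koszul properad with quadratic, linear and constant relations has a cofibrant resolution given by the cobar construction on its curved Koszul dual. We give a short proof that runs in the opposite direction to theirs. We first construct the differential of the resolution, by an induction in which every step has exactly one solution. The curved structure on the Koszul dual is then read off from that differential. The only homological tool is a conjugation identity, which also gives the Poincaré–Birkhoff–Witt theorem.

## 1. Introduction

### Previous results

Koszul duality is due to Priddy [Pr] for algebras with quadratic and linear relations. Positselski [Po] included constant terms by introducing curvature. The corresponding Poincaré–Birkhoff–Witt (PBW) theorem was proved there and by Braverman and Gaitsgory [BG].

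For properads, the homogeneous theory is due to Vallette [Va], and the quadratic-linear theory to Gálvez-Carrillo, Tonks and Vallette [GTV, Appendix A]. The general case is the main theorem of Hirsh and Millès [HM, Theorem 4.3.1]:

> If $P$ is an inhomogeneous Koszul properad, then $\Omega P^{¡}\to P$ is a cofibrant resolution.

The simplest earlier proof that I know in this generality is the original one, which follows [GTV]. Later applications such as [CMW, DV] quote it.

### What is new

The theorem is not new. The contribution is its proof.

The proof in [HM] has two separate halves. The first builds the curved coproperad $P^{¡}$ by an analysis of coderivations on graphs, and checks that its cobar differential squares to zero. The second uses Koszulness and a spectral sequence to compute the homology.

We show that exactness does the work of the first half too. The part of the resolution of weight less than $n$ has one piece of top syzygy degree, and that piece is the space of generators of weight $n-1$. This forces a unique correction to the differential of each generator of weight $n$ (Proposition 2).

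| Task | In [HM] | Here |
|---|---|---|
| Construct the curved coproperad | Lemmas 4.1.1, 4.1.2 | read off from $d$ |
| Prove $d^2=0$ | Lemma 3.3.7 | holds by construction |
| Construct the map to $P$ | curved bar construction and adjunction (3.3.4, 3.4.1, 3.4.2) | projection onto $H_0$ |
| Prove exactness and PBW | spectral sequence and convergence theorem | the identity $dU=U\partial$ |
| Prove cofibrancy | criterion from [MV], in non-negative degrees | direct lifting, in any degrees |

The proof also gives a little more. The differential is unique, and the curved cobar complex is isomorphic, as a complex, to the quadratic one.

Several ingredients are borrowed:

- The syzygy grading is the one used in [GTV, HM].
- Perturbing a free model generator by generator goes back to Halperin and Stasheff [HS]; for operads see [Ma, DK].
- That the only obstruction lies in weight three is familiar from [Po, BG].
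- Lemma 1 is an elementary case of homological perturbation; compare [Cr, CL].

Section 3 is the whole proof, and it uses no result of [HM]. Section 4 is a complement that treats the other general resolution theorem of [HM], the bar–cobar resolution.

## 2. The statement

We work over a field of characteristic $0$ with $\mathbb Z$-graded $\mathbb S$-bimodules, and make no finiteness assumption. Maps are equivariant and obey the Koszul sign rule. By Maschke's theorem, complements and linear sections can be chosen equivariantly and compatibly with all gradings. We always choose them so.

A *graph* is a connected directed graph with labelled legs and no directed cycles. The free properad $\mathcal F(M)$ is spanned by graphs with vertices labelled by $M$. Its part with $k$ vertices is $\mathcal F(M)^{(k)}$, and $I=\mathcal F(M)^{(0)}$ is the unit. As in [HM], $\otimes$ denotes two-vertex composites.

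Any map $M\to\mathcal F(M)$ of degree $-1$ extends uniquely to a derivation. Its square is again a derivation, so the square vanishes if it vanishes on $M$.

**The presentation.** Let $P=\mathcal F(V)/(R)$, where $R\subset I\oplus V\oplus\mathcal F(V)^{(2)}$ is a graded sub-bimodule satisfying

- **(I)** $R\cap(I\oplus V)=0$;
- **(II)** $(R)\cap\big(I\oplus V\oplus\mathcal F(V)^{(2)}\big)=R$.

Let $qR$ be the projection of $R$ to $\mathcal F(V)^{(2)}$, and put $qP=\mathcal F(V)/(qR)$. By (I), there are unique maps $\varphi_1:qR\to V$ and $\varphi_0:qR\to I$ such that
$$R=\{\rho-\varphi_1\rho+\varphi_0\rho\ :\ \rho\in qR\}.$$

**The quadratic cobar construction.** The classical Koszul dual of $qP$ is a weight-graded subcoproperad
$$C=I\oplus\bar C=I\oplus sV\oplus s^2qR\oplus C^{(3)}\oplus\cdots$$
of the cofree coproperad $\mathcal F^c(sV)$, where $s^2=s\otimes s$. Let $\Delta:\bar C\to\bar C\otimes\bar C$ be its reduced infinitesimal decomposition. Put
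$$X_n=s^{-1}C^{(n)},\qquad X=\bigoplus_{n\ge1}X_n,\qquad K=\mathcal F(X),$$
and let $\iota:\bar C\to X$ be the desuspension. The classical cobar construction is the dg properad $(K,\partial)$, where
$$\partial\iota=-(\iota\otimes\iota)\Delta .$$
Thus $X_1=V$, and $\partial$ maps $X_2$ isomorphically onto $qR$ by $\partial\iota(s^2\rho)=\rho$.

The properad $P$ is *Koszul* if it has such a presentation for which $qP$ is Koszul in the classical sense, that is:

- **(III)** the canonical map $(K,\partial)\to qP$ is a quasi-isomorphism.

This is one of the standard equivalent forms of Koszulness [Va, §7], and it is the form used in the proof in [HM].

**The curved dual.** Hirsh and Millès define $P^{¡}=(C,D,\theta)$ as follows.

- The curvature $\theta:C\to I$ sends $s^2\rho$ to $\varphi_0\rho$ and vanishes in the other weights.
- The map $D:C\to\mathcal F^c(sV)$ is the coderivation whose projection to $sV$ sends $s^2\rho$ to $s\varphi_1\rho$ and vanishes in the other weights.

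This definition uses the standard fact that a coderivation into $\mathcal F^c(sV)$ is determined by its projection to $sV$ [MV, Lemma 15].

To say that $P^{¡}$ is a *curved coproperad* means that $D(C)\subset C$ and that, on $\bar C$,
$$\Delta D=(D\otimes1+1\otimes D)\Delta,\qquad D^2=(\theta\otimes1-1\otimes\theta)\Delta,\qquad \theta D=0. \tag{1}$$
One may equally use the unreduced decomposition here, since the extra terms cancel.

The cobar construction $\Omega P^{¡}$ is $K$ with the derivation given by
$$d\iota=\partial\iota-\iota D+\theta. \tag{2}$$
The canonical map $p:K\to P$ is the properad map that extends $V\to P$ and kills $X_n$ for $n\ge2$.

**Theorem A** (Hirsh–Millès). *Assume (I), (II) and (III). Then:*

1. *$P^{¡}$ is a curved coproperad and $\Omega P^{¡}$ is a dg properad;*
2. *$p:\Omega P^{¡}\to P$ is a surjective quasi-isomorphism;*
3. *$\Omega P^{¡}$ is cofibrant;*
4. *the natural map $qP\to\operatorname{gr}P$ is an isomorphism, where $P$ is filtered by the number of generators.*

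Here *cofibrant* means that maps out of $\Omega P^{¡}$ lift along surjective quasi-isomorphisms of dg properads. This is cofibrancy in the model structure of [MV, Appendix A].

## 3. The proof

### 3.1. Two gradings

Give $X_n$ weight $n$, and add weights over the vertices of a graph. Define
$$\text{syzygy degree}=\text{weight}-\text{number of vertices}.$$
Write $K_i$ for the part of syzygy degree $i\ge0$, and $K^{\le m}$ for the part of weight at most $m$. The differential $\partial$ preserves weight and maps $K_i$ to $K_{i-1}$.

We have $K_0=\mathcal F(V)$. The space $K_1$ is spanned by graphs with one label in $X_2$ and all other labels in $V$. Hypothesis (III) says that $(K,\partial)$ is exact in positive syzygy degrees. The same then holds for each of its direct summands $K^{\le m}$.

A graph of positive weight has at least one vertex. Hence, for $m\ge2$,
$$K^{\le m}_{m-1}=X_m,\qquad K^{\le m}_{m}=0. \tag{3}$$

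### 3.2. Conjugation

**Lemma 1.** *Let $L$ be $K$ or $K^{\le m}$. Let $d$ be a differential on $L$ that lowers syzygy degree by one, and suppose that $d-\partial$ strictly lowers weight. Then there is an isomorphism of complexes $U:(L,\partial)\to(L,d)$, preserving syzygy degree, such that $U-1$ strictly lowers weight. In particular, $(L,d)$ is exact in positive syzygy degrees.*

*Proof.* Choose weight-graded complements $L_i=\partial L_{i+1}\oplus M_i$. By exactness, $\partial:M_{i+1}\to\partial L_{i+1}$ is bijective. Let $h$ be its inverse on $\partial L_{i+1}$ and zero on $M_i$. Then $h$ preserves weight, $\partial h\partial=\partial$, and $\partial h+h\partial=1$ on $L_i$ for $i>0$. Put
$$U=1+(d-\partial)h.$$
Since $U-1$ strictly lowers weight, it is locally nilpotent, so $U$ is invertible. On $L_i$ with $i>0$,
$$dU=d(1-\partial h)=dh\partial=U\partial .$$
On $L_0$, both $dU$ and $U\partial$ vanish. ∎

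### 3.3. The induction

**Proposition 2.** *There is a unique derivation $d$ of $K$, of degree $-1$ and with $d^2=0$, such that*

- *$d(X_1)=0$;*
- *for $x\in X_2$, the element $dx$ is the relation in $R$ with quadratic part $\partial x$;*
- *$(d-\partial)(X_n)\subset X_{n-1}$ for $n\ge3$.*

*Proof.* The listed conditions imply that $d$ lowers syzygy degree by one and that $d-\partial$ strictly lowers weight. The first two define $d$ on $\mathcal F(X_1\oplus X_2)$, with $d^2=0$. They also give
$$d(X_2)=R,\qquad d(K_1)=(R). \tag{4}$$

Let $n\ge3$, and suppose that $d$ has been constructed on $\mathcal F(X_{<n})$. This contains $K^{\le n-1}$ as a subcomplex. By Lemma 1, that subcomplex is exact in positive syzygy degrees. In particular, (3) shows that $d$ is injective on $X_{n-1}$.

Take $x\in X_n$. The two labels in each term of $\partial x$ have weight less than $n$, so $d\partial x$ is already defined. We must put $dx=\partial x+y$ with $y\in X_{n-1}$, and the condition $d^2x=0$ reads
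$$dy=-d\partial x. \tag{5}$$

The element $z=d\partial x$ is a $d$-cycle of syzygy degree $n-3$. It equals $(d-\partial)\partial x$, so it lies in $K^{\le n-1}$. It is a boundary in $K^{\le n-1}$:

- for $n\ge4$, by exactness;
- for $n=3$, because $z\in(R)\cap K_0^{\le2}=R=d(X_2)$, by (4) and (II).

So (5) has a solution $y\in K^{\le n-1}_{n-2}$. By (3), this space is exactly $X_{n-1}$.

The solution is unique because $d$ is injective on $X_{n-1}$. Hence $x\mapsto y$ is linear, equivariant and of degree $-1$. This extends $d$ to $\mathcal F(X_{\le n})$, with $d^2=0$. ∎

### 3.4. Proof of Theorem A

Let $d$ be the differential of Proposition 2.

**Part 1.** On generators, $d-\partial$ takes values in $X\oplus I$. So we may use (2) to *define* maps $D:\bar C\to\bar C$ and $\theta:\bar C\to I$, which we extend by zero on $I$. By the Leibniz rule,
$$0=d^2\iota=-(d\iota\otimes\iota-\iota\otimes d\iota)\Delta-d\iota D.$$
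Substitute (2). The components with two, one and zero vertices are
$$(\iota\otimes\iota)\big[\Delta D-(D\otimes1+1\otimes D)\Delta\big],\qquad \iota\big[D^2-(\theta\otimes1-1\otimes\theta)\Delta\big],\qquad -\theta D.$$
Their vanishing is (1).

By construction, $D$ lowers weight by one and $\theta$ vanishes outside weight two. In weight two,
$$d\iota(s^2\rho)=\rho-\varphi_1\rho+\varphi_0\rho,$$
so $D(s^2\rho)=s\varphi_1\rho$ and $\theta(s^2\rho)=\varphi_0\rho$. Thus $D$ is a coderivation with the prescribed projection to $sV$, and $\theta$ is the prescribed curvature. Therefore $(C,D,\theta)=P^{¡}$ and $(K,d)=\Omega P^{¡}$.

**Part 2.** By Lemma 1, $(K,d)$ has no homology in positive syzygy degrees. By (4), its homology in syzygy degree zero is $\mathcal F(V)/(R)=P$. The map $p$ is the projection onto this quotient.

**Part 3.** Let $\pi:A\to B$ be a surjective quasi-isomorphism of dg properads, and let $f:K\to B$ be a morphism. Suppose that $f$ has been lifted to a dg morphism $g$ on $\mathcal F(X_{<n})$. For $n=1$ this is the unit map $I\to A$.

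Choose a linear lift $\ell:X_n\to A$ of $f|_{X_n}$. Since $d(X_n)\subset\mathcal F(X_{<n})$, the map $d_A\ell-gd$ is defined on $X_n$. Its values are cycles of the acyclic complex $\ker\pi$, so it equals $d_Am$ for some $m:X_n\to\ker\pi$. Setting $g=\ell-m$ on $X_n$ extends the lift to $\mathcal F(X_{\le n})$. These extensions define a lift on $K$.

**Part 4.** The automorphism $U$ of $K_0=\mathcal F(V)$ given by Lemma 1 preserves terms of highest weight. It carries $\partial K_1=(qR)$ onto $dK_1=(R)$. So the highest-weight terms of elements of $(R)$ span exactly $(qR)$. This says that $\operatorname{gr}P=qP$. ∎

**Remark.** Condition (II) was used only once, for $n=3$. There $z$ lies in the span of two-vertex composites of $R$ with $V$. So Theorem A holds with (II) weakened to
$$(R\otimes V+V\otimes R)\cap\big(I\oplus V\oplus\mathcal F(V)^{(2)}\big)\subset R;$$
compare [HM, Proposition 4.3.3]. For the enveloping algebra of a Lie algebra, this condition is the Jacobi identity.

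## 4. Complement: the bar–cobar resolution

This section is not needed for Theorem A. The following result contains [HM, Theorem 3.4.4]. There it is deduced, by comparing spectral sequences, from the augmented case in [Va]. We do not use the augmented case.

**Theorem B.** *Let $(P,d_P)$ be a dg properad with a splitting $P=I\oplus V$ of graded bimodules. Then the counit $\Omega\mathrm BP\to P$ is a cofibrant resolution.*

*Proof.* **Step 1: a presentation.** Forget $d_P$ for the moment, and let $R$ be the kernel of $I\oplus V\oplus\mathcal F(V)^{(2)}\to P$. Conditions (I) and (II) are immediate.

Every graph with at least two vertices has two adjacent vertices joined by no directed path of length at least two. Such a pair can be contracted modulo $(R)$. So $I\oplus V$ spans $\mathcal F(V)/(R)$, and this quotient is $P$. Here $qR=\mathcal F(V)^{(2)}$ and $C=\mathcal F^c(sV)$.

**Step 2: condition (III).** The part of $(K,\partial)$ of weight $n$ is
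$$\bigoplus_G\big(L(G)\otimes G(sV)\big)_{\operatorname{Aut}G}, \tag{6}$$
where $\otimes$ is now the ordinary tensor product. The sum is over isomorphism classes of graphs with $n$ vertices, and $G(sV)$ is the space of labellings of $G$.

The complex $L(G)$ is spanned by the partitions of the vertices of $G$ into connected blocks whose quotient has no directed cycle. Each block $B$ carries an odd symbol $e_B$, its desuspension. The differential splits a block $B$, in all possible ways, into a lower block $B'$ and an upper block $B''$, replacing $e_B$ by $-e_{B'}\wedge e_{B''}$.

These partitions index the nonempty faces of the *order cone*
$$\sigma_G=\{t\in\mathbb R^{\operatorname{Vert}G}:\ t_a\ge t_b\text{ for each edge from }a\text{ down to }b\}.$$
This description is due to Geissinger and Stanley; see [St, Ga]. To check it, note that the edges on which a point of $\sigma_G$ gives equality cut out such a partition. Conversely, every such partition arises in this way, from a strictly monotone function on its quotient graph.

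Identify $e_B$ with the indicator vector of $B$. The wedge product of the $e_B$ then orients the corresponding face. We have
$$-e_{B'}\wedge e_{B''}=e_{B''}\wedge e_B,$$
and $e_{B''}$ points into the larger face. So the signs in $L(G)$ are the incidence signs of the faces.

For $n\ge2$, the cone $\sigma_G$ modulo constant functions is the cone over a nonempty polytope. Up to a shift, $L(G)$ is the augmented cellular cochain complex of this polytope, so it is acyclic. Taking coinvariants is exact, and (III) follows.

**Step 3: restoring $d_P$.** Theorem A now supplies a differential $d$ on $K$. Let $\bar e$ be the differential induced on $K$ by that of $V\cong P/I$. It acts on the second factor of (6), so it anticommutes with $\partial$.

Let $e$ be the derivation equal to $d_P:V\to I\oplus V$ on $X_1$, and equal to $\bar e$ on $X_n$ for $n\ge2$. By definition [HM, §3.3], with signs normalized as in (2), $\Omega\mathrm BP$ is $(K,d+e)$ and its counit is $p$. The identities $e^2=0$ and $pe=d_Pp$ hold on generators, hence everywhere.

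We check that the derivation $T=de+ed$ vanishes. It commutes with $d$, kills $X_1$, lowers syzygy degree by one, and strictly lowers weight.

- For $x\in X_2$, we have $Tx\in I\oplus V$ and $pTx=0$, so $Tx=0$.
- For $x\in X_n$ with $n\ge3$, we have $Tx\in X_{n-1}$ by (3), and $dTx=Tdx=0$ by induction. Since $d$ is injective on $X_{n-1}$, again $Tx=0$.

So $(d+e)^2=0$.

**Step 4: conclusion.** For $n\ge2$, the quotient $K^{\le n}/K^{\le n-1}$ is (6) with the tensor product differential $\partial+\bar e$. It is acyclic because each $L(G)$ is. Hence the inclusion of $P=K^{\le1}$ in $K$ is a quasi-isomorphism, and so is its left inverse $p$.

For cofibrancy, write $X_n=Z_n\oplus Y_n$ with $Z_n=\ker\bar e|_{X_n}$. Order the generators as $Z_1,Y_1,Z_2,Y_2,\dots$. The differential of each summand involves only earlier ones, so the lifting argument of Part 3 applies unchanged. ∎
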